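\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[plainpages=false]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ob}{\overline{\Omega}}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}
  \newtheorem{lemma}{Lemma}
  \newtheorem{definition}{Definition}
\theoremstyle{remark}
  \newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The degree for nonlinear oblique problems]
{A short construction of the degree for fully nonlinear elliptic operators
with oblique boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Liu and Nguyen on the existence
and uniqueness of a degree for second order fully nonlinear elliptic operators
with nonlinear oblique boundary conditions. The reduction to the
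Leray-Schauder degree is made by one application of the inverse function
theorem near the set of solutions.
\end{abstract}

\maketitle

\section{Introduction}

A degree turns a priori estimates into existence theorems. For a fully
nonlinear elliptic problem
\[
F[u]=0\quad\text{in }\Omega,\qquad G[u]=0\quad\text{on }\partial\Omega,
\]
the Leray-Schauder degree \cite{LS} does not apply directly, because $(F,G)$
is not a compact perturbation of the identity. A suitable degree was
constructed by Li \cite{Li} for the Dirichlet condition, by Li and Nguyen
\cite{LN} for boundary conditions that arise in the Yamabe problem, and by Li,
Liu and Nguyen \cite{LLN} for general nonlinear oblique conditions.

In \cite{LLN} the equation and the boundary condition are differentiated
twice, which produces a quasilinear problem of fourth order. The main work is
to invert the corresponding linear operators. This takes boundary estimates of
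Rellich type for systems, resolvent bounds in Sobolev spaces of negative
order, and the continuity method. The degree of a linear operator is then
found through a chain of homotopies and a spectral limit. Another route is to
develop a theory of orientation or parity for Fredholm maps, and a degree
based on it; see \cite{BF,FP,FPR,VV}.

The purpose of this paper is to prove the main theorem of \cite{LLN} without
either apparatus. For a large constant $N$, consider the nonlinear map
\[
Q[u]=(F[u]-Nu,\ G[u]).
\]
Its linearization at each solution is invertible by the classical second order
theory. On the set of solutions it equals $(-Nu,0)$, so it is injective there.
As that set is compact, $Q$ is a homeomorphism on a neighborhood of the whole
set. In the coordinate $y=Q[u]$ the operator $(F,G)$ becomes
\[
y\mapsto y+(NQ^{-1}[y],0).
\]
This is a compact perturbation of the identity, and we take its Leray-Schauder
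degree.

The ingredients have precedents. Local solvability was combined with degree
arguments for the fully nonlinear Dirichlet problem already in \cite{LS}; see
also Browder \cite{B}. Defining the degree of a homeomorphism plus a compact
map by inverting the homeomorphism is an idea of Browder and Nussbaum
\cite{BN}. The shift by $Nu$ is familiar from monotone iteration, and the
invertibility of the shifted linearization is what orients the degree of
Volpert and Volpert \cite{VV}. Our point is that the shift supplies one
homeomorphism around all solutions at once, and does so along any homotopy.
For uniqueness we reduce to nondegenerate zeros, as in Amann and Weiss
\cite{AW} and as sketched in \cite{LLN}.

Section \ref{Sec:Statement} contains the statement, and Sections
\ref{Sec:Def}--\ref{Sec:Thm2} the proof. The Appendix shows that the
eigenvalues in the statement have to be counted with algebraic multiplicity.

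\section{Statement of the main result}\label{Sec:Statement}

Fix $0<\alpha<1$ and a bounded smooth domain $\Omega\subset\RR^n$ with outer
unit normal $\gamma$. Let $\mathcal S^n$ be the space of real symmetric
$n\times n$ matrices. We study pairs $P=(F,G)$, where
\[
F[u]=f(\cdot,u,Du,D^2u)\quad\text{in }\Omega,\qquad
G[u]=g(\cdot,u,Du)\quad\text{on }\partial\Omega,
\]
with $f=f(x,z,p,r)\in C^{3,\alpha}(\Ob\times\RR\times\RR^n\times\mathcal S^n)$
and $g=g(x,z,p)\in C^{4,\alpha}(\Ob\times\RR\times\RR^n)$. Bounds and
convergence for $f$ and $g$ are understood on compact sets, so that linear
operators are included.

Let $\OO$ be a bounded open subset of $C^{4,\alpha}(\Ob)$. We say that $P$ is
\emph{elliptic and oblique on $\OO$} if, for some $\lambda,\chi>0$ and every
$u\in\OO$,
\begin{equation}\label{Eq:EO}
\big(f_{r_{ij}}(\cdot,u,Du,D^2u)\big)\geq\lambda I\quad\text{in }\Ob,\qquad
g_p(\cdot,u,Du)\cdot\gamma\geq\chi\quad\text{on }\partial\Omega.
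\end{equation}
If moreover $P$ has no zero on $\partial\OO$, we call $(P,\OO)$
\emph{admissible}. A \emph{continuous family on $\OO$} is a family $P_t$,
indexed by a compact metric space, such that $t\mapsto(f_t,g_t)$ is continuous
into $C^{3,\alpha}\times C^{4,\alpha}$ and \eqref{Eq:EO} holds on $\OO$ with
constants independent of $t$.

When $P$ is linear, let $\LL$ be the operator $-F$ with domain
$\{u\in C^{4,\alpha}(\Ob):G[u]=0\}$, and put
\begin{equation}\label{Eq:Eminus}
E^-(P)=\bigoplus_{\mu<0}\ \bigcup_{j\geq1}\ker(\LL-\mu)^j .
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{LLN}}]\label{Thm:Main}
There is exactly one way to assign an integer $\deg(P,\OO,0)$ to every
admissible pair $(P,\OO)$ so that the following hold.
\begin{enumerate}[(p1)]
\item If $\OO_1,\OO_2$ are disjoint open subsets of $\OO$ whose union contains
all zeros of $P$ in $\OO$, then
$\deg(P,\OO,0)=\deg(P,\OO_1,0)+\deg(P,\OO_2,0)$.
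\item If $P_t$, $0\leq t\leq1$, is a continuous family on $\OO$ with no zeros
on $\partial\OO$, then $\deg(P_t,\OO,0)$ does not depend on $t$.
\item If $P:C^{4,\alpha}(\Ob)\to C^{2,\alpha}(\Ob)\times
C^{3,\alpha}(\partial\Omega)$ is linear and invertible and $0\in\OO$, then
$\deg(P,\OO,0)=(-1)^{\dim E^-(P)}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{Rem:Mult}
The formula for $E^-$ printed in \cite{LLN} shows only the eigenspaces, that
is, $j=1$ in \eqref{Eq:Eminus}. It has to be read with generalized
eigenspaces, which are what the index formula and the perturbation theory used
there count. The two readings agree for self-adjoint problems. In general the
literal one is incompatible with (p2), as we show in the Appendix.
\end{remark}

\section{Definition of the degree}\label{Sec:Def}

We work in the spaces of the second order Schauder theory,
\[
X=C^{2,\alpha}(\Ob),\qquad Y=C^{\alpha}(\Ob)\times C^{1,\alpha}(\partial\Omega),
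\]
and define $J:X\to Y$ by $Ju=(u,0)$. The operator $J$ is compact and
injective.

The map $P:X\to Y$ is of class $C^1$, with
\[
P'[u]w=\big(f_{r_{ij}}D_{ij}w+f_{p_i}D_iw+f_zw,\ \ g_{p_i}D_iw+g_zw\big),
\]
the coefficients being evaluated along $u$. Indeed, the second derivatives of
$f$ are $C^1$ and those of $g$ are $C^2$, so the mean value formula shows that
the coefficients are locally Lipschitz functions of $u\in X$ with values in
$C^\alpha(\Ob)$ and $C^{1,\alpha}(\partial\Omega)$ respectively. For $u$ in a
bounded set, $P[u]$ and $P'[u]$ are linear in $(f,g)$ and bounded by its
$C^3\times C^4$ norm on a compact set. Hence, for a continuous family,
$P_t[u]$ and $P_t'[u]$ are jointly continuous in $(t,u)$.

We recall the Leray-Schauder degree in the form we need; see \cite{LS,D}. Let
$V\subset Y$ be open, and let $K:V\to Y$ be continuous, with relatively
compact range and a compact set of fixed points. Then
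$\deg_{L.S.}(Id-K,V,0)$ denotes the degree on any bounded open neighborhood of
the fixed points whose closure lies in $V$.
\begin{enumerate}[(L1)]
\item The degree is additive over disjoint open subsets of $V$ that together
contain all fixed points. In particular, $V$ may be shrunk around the fixed
points.
\item Let $V$ be open in $[0,1]\times Y$, with slices $V_t$. If $K:V\to Y$ is
continuous with relatively compact range and $\{(t,y)\in V:K(t,y)=y\}$ is
compact, then $\deg_{L.S.}(Id-K(t,\cdot),V_t,0)$ does not depend on $t$.
\item If $K$ is linear and compact and $Id-K$ is invertible, the degree on a
bounded neighborhood of $0$ is $(-1)^m$. Here $m<\infty$ is the sum of the
algebraic multiplicities of the eigenvalues of $K$ in $(1,\infty)$.
\end{enumerate}

The construction rests on the next result, which is proved in Section
\ref{Sec:Thm2}.

\begin{theorem}\label{Thm:Chart}
Let $P_t$ be as in {\rm(p2)}. Then
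$Z=\{(t,u)\in[0,1]\times\OO:P_t[u]=0\}$ is compact, and there is $N_0>0$ with
the following property. For each continuous $N:[0,1]\to[N_0,\infty)$, the set
$Z$ has a bounded open neighborhood $W$ in $[0,1]\times X$ which contains no
other solution of $P_t[u]=0$, and which
\[
H(t,u)=\big(t,\ P_t[u]-N(t)Ju\big)
\]
maps homeomorphically onto an open subset of $[0,1]\times Y$.
\end{theorem}

Let $Q_t$ be the restriction of $P_t-N(t)J$ to the slice $W_t$. Then
\[
P_t\circ Q_t^{-1}=Id-K(t,\cdot),\qquad K(t,y)=-N(t)\,JQ_t^{-1}[y].
\]
The map $K$ is continuous on $H(W)$. Its range is relatively compact, because
$W$ is bounded and $J$ is compact. Its fixed points form the compact set
$H(Z)$. By (L2),
\begin{equation}\label{Eq:Const}
\deg_{L.S.}\big(P_t\circ Q_t^{-1},Q_t(W_t),0\big)
\quad\text{does not depend on }t.
\end{equation}

\begin{definition}\label{Def:Deg}
Let $(P,\OO)$ be admissible and let $N$ be large. Choose a bounded open set
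$U\subset X$ such that $P$ has the same zeros in $U$ as in $\OO$, and such
that $Q=(P-NJ)|_U$ is a homeomorphism onto an open subset of $Y$. Set
\[
\deg(P,\OO,0)=\deg_{L.S.}\big(P\circ Q^{-1},Q(U),0\big).
\]
\end{definition}

Theorem \ref{Thm:Chart}, applied to $P_t\equiv P$, provides such a $U$ for
every $N\geq N_0$. Two choices of $U$ give the same value, as we see by
passing to their intersection and using (L1). Two choices $N_1,N_2\geq N_0$
give the same value by \eqref{Eq:Const} with $N(t)=(1-t)N_1+tN_2$.

\section{Some consequences of the Schauder theory}\label{Sec:Schauder}

Consider a linear pair $A=(L,B)$,
\[
Lw=a_{ij}D_{ij}w+b_iD_iw+cw,\qquad Bw=\beta\cdot Dw+\ell w,
\]
with $(a_{ij})\geq\lambda I$ and $\beta\cdot\gamma\geq\chi$, whose
coefficients are in $C^\alpha(\Ob)$ and $C^{1,\alpha}(\partial\Omega)$
respectively. We use two classical facts.
\begin{enumerate}[(S1)]
\item If $c\leq0$ and $\ell>0$, then $A:X\to Y$ is an isomorphism
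\cite[Theorem 6.31]{GT}.
\item Let $m\geq2$ and let $w\in C^{m,\alpha}$ on a half-ball, with $B$ given
on the flat face. The $C^{m,\alpha}$ norm of $w$ on a smaller concentric
half-ball is at most
\[
C\big(\|w\|_{C^0}+\|Lw\|_{C^{m-2,\alpha}}+\|Bw\|_{C^{m-1,\alpha}}\big).
\]
Here $C$ depends only on $n,m,\alpha,\lambda,\chi$, the radii, and the norms
of the coefficients of $L$ in $C^{m-2,\alpha}$ and of $B$ in $C^{m-1,\alpha}$.
The same holds on balls, without $B$. See \cite[Section 7]{ADN} or
\cite[Chapter 6]{GT}.
\end{enumerate}

\begin{lemma}\label{Lem:Shift}
There is $N_0>0$, depending only on $\Omega$, $\chi$ and a bound for the
suprema of the coefficients, such that $A-NJ:X\to Y$ is an isomorphism for all
$N\geq N_0$. In particular, $A$ is a Fredholm operator of index zero.
\end{lemma}

\begin{proof}
Take $\rho\in C^\infty(\Ob)$ with $D\rho=\gamma$ on $\partial\Omega$, and let
$\phi=e^{k\rho}$, where $k\chi>\sup|\ell|$. Then $B\phi>0$. Choose $N_0>0$
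with $L\phi\leq N_0\phi$. The pair $w\mapsto\phi^{-1}(A-NJ)(\phi w)$ has the
same $a_{ij}$ and $\beta$ as $A$. Its zeroth order coefficients are
$L\phi/\phi-N\leq0$ and $B\phi/\phi>0$, so (S1) applies. The last assertion
holds because $J$ is compact.
\end{proof}

The next two lemmas let us pass between $X$ and $C^{4,\alpha}(\Ob)$. The first
is the usual bootstrap (cf.\ \cite[Section 11]{ADN}).

\begin{lemma}\label{Lem:Reg}
Let $k\in\{2,3\}$, $f\in C^{k,\alpha}$ and $g\in C^{k+1,\alpha}$. If $u\in X$
satisfies $P[u]=0$, \eqref{Eq:EO} and $\|u\|_X\leq R$, then
$u\in C^{k+2,\alpha}(\Ob)$. Its norm there is bounded in terms of
$\Omega,\alpha,\lambda,\chi,R$ and the norms of $f,g$ on a compact set
determined by $R$.
\end{lemma}

\begin{proof}
Suppose that $u$ is bounded in $C^{m,\alpha}(\Ob)$, where $2\leq m\leq k+1$.
Flatten a piece of the boundary to $\{x_n=0\}$; this preserves the form of the
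hypotheses. For $\tau<n$ and small $h$, subtract the equations at $x$ from
those at $x+he_\tau$. We find that $w=(u(\cdot+he_\tau)-u)/h$ solves a linear
problem. Its coefficients and right-hand sides are, up to sign, averages of
first derivatives of $f$ and $g$ over the segment joining the values of
$(\cdot,u,Du,D^2u)$ at these two points. They are therefore bounded, uniformly
in $h$, in $C^{m-2,\alpha}$ for the equation and in $C^{m-1,\alpha}$ for the
boundary condition. For small $h$ the problem is uniformly elliptic and
oblique.

Applying (S2) and letting $h\to0$, we bound $D_\tau u$ in $C^{m,\alpha}$ on a
smaller half-ball. In the interior the same argument works in every direction.
We may thus differentiate the equation in $x_n$ and solve for $D_{nnn}u$, the
only remaining third derivative, which is then bounded in $C^{m-2,\alpha}$ up
to the boundary. Hence $u$ is bounded in $C^{m+1,\alpha}(\Ob)$, and the lemma
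follows by induction.
\end{proof}

\begin{remark}\label{Rem:Lin}
Let $P$ be a linear elliptic and oblique pair as in Section
\ref{Sec:Statement}. By Lemma \ref{Lem:Reg} with $k=2$, if $u\in X$ and
$P[u]\in C^{2,\alpha}\times C^{3,\alpha}$, then $u\in C^{4,\alpha}(\Ob)$.
Since $P:X\to Y$ has index zero, $P$ is invertible in the sense of (p3) if and
only if it is an isomorphism from $X$ to $Y$. The same regularity, applied
along Jordan chains, shows that $E^-(P)$ is unchanged if $\LL$ is given the
domain $\{u\in X:G[u]=0\}$.
\end{remark}

\begin{lemma}\label{Lem:Zeros}
If $P_t$, $t\in T$, is a continuous family on $\OO$, then
$Z=\{(t,u)\in T\times\overline\OO:P_t[u]=0\}$ is compact in
$T\times C^{4,\alpha}(\Ob)$. If $Z\subset T\times\OO$, then some neighborhood
of $Z$ in $T\times X$ contains no other solution of $P_t[u]=0$.
\end{lemma}

\begin{proof}
The inequalities \eqref{Eq:EO} persist on $\overline\OO$. So the closed set
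$Z$ is bounded in $T\times C^{5,\alpha}(\Ob)$ by Lemma \ref{Lem:Reg}, and is
therefore compact. Next, let solutions $(t_j,u_j)$ converge in $T\times X$ to
$(t,u)\in Z$, with $u\in\OO$. For large $j$ they satisfy \eqref{Eq:EO} with
constants $\lambda/2$ and $\chi/2$, so they are bounded in
$C^{5,\alpha}(\Ob)$. Thus $u_j\to u$ in $C^{4,\alpha}(\Ob)$, and
$(t_j,u_j)\in Z$ for large $j$.
\end{proof}

\section{Proof of Theorem \ref{Thm:Main}}\label{Sec:Thm1}

We first check that the degree of Definition \ref{Def:Deg} has the three
properties.

\medskip
\noindent\underline{Proof of (p1).} Let $N$ be large enough for all three
pairs, and choose $U$ for $(P,\OO)$. The zeros of $P$ in $\OO_1$ and in
$\OO_2$ form two disjoint compact sets, so they have disjoint open
neighborhoods $U_1,U_2\subset U$ in $X$. The set $U_i$ may be used in
Definition \ref{Def:Deg} for $(P,\OO_i)$, and (L1) gives (p1).

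\medskip
\noindent\underline{Proof of (p2).} To compare two values of $t$, use
\eqref{Eq:Const} with a constant $N\geq N_0$ that is large enough for both.

\medskip
\noindent\underline{Proof of (p3).} By Lemma \ref{Lem:Shift} and Remark
\ref{Rem:Lin}, for large $N$ we may take $U$ to be the unit ball of $X$. Then
$P\circ Q^{-1}=Id-K$ is invertible, where
\begin{equation}\label{Eq:K}
K=NJ(NJ-P)^{-1}.
\end{equation}
The generalized eigenvectors of $K$ for nonzero eigenvalues lie in the range
of $K$, hence in $C^\alpha(\Ob)\times\{0\}$. On this subspace $K$ is the
resolvent $N(N+\LL)^{-1}$, and
\[
K-\frac{N}{N+\mu}=-\frac{1}{N+\mu}\,(\LL-\mu)K\qquad(\mu\neq-N).
\]
So the generalized eigenspace of $K$ for $N/(N+\mu)$ is that of $\LL$ for
$\mu$. Now $N/(N+\mu)$ runs through $(1,\infty)$ as $\mu$ runs through
$(-N,0)$, and $\LL$ has no eigenvalue $\mu\leq-N$ by Lemma \ref{Lem:Shift}.
The number $m$ in (L3) is therefore $\dim E^-(P)$.

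\medskip
\noindent\underline{Proof of uniqueness.} Let $d$ satisfy (p1)--(p3). By (p1),
$d$ vanishes on the empty set, and is unchanged when $\OO$ is shrunk around
the zeros. We compute $d(P,\OO,0)$ through choices that do not depend on $d$.

\medskip
\noindent\underline{Step 1.} We may assume that $P'[u]:X\to Y$ is invertible
at every zero $u\in\OO$.

Let $u\in\OO$ be a zero. The subspace $P'[u]X+JC^\infty(\Ob)$ of $Y$ is
closed, because it contains a closed subspace of finite codimension. Elements
of $X$ are $C^\alpha$ limits of smooth functions, so this subspace contains
$JX$. Hence it contains $(P'[u]-NJ)X$, which is $Y$ for large $N$. It follows
that
\begin{equation}\label{Eq:Trans}
P'[u]X+JE=Y
\end{equation}
for some finite dimensional $E\subset C^\infty(\Ob)$. This condition is open
in $u$ and the zeros form a compact set, so one $E$ serves for all of them.
Let $U\subset X$ be the open set where \eqref{Eq:Trans} holds and $P'[u]$ is
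Fredholm of index zero. By the implicit function theorem,
\[
M=\{(e,u)\in E\times U:P[u]=Je\}
\]
is a $C^1$ manifold of dimension $\dim E$. The differential of the projection
$M\to E$ at $(e,u)$ has kernel $\{0\}\times\ker P'[u]$.

Apply Lemma \ref{Lem:Zeros} to the family $P-Je$, with $e$ in a closed ball
$T\subset E$ centered at $0$. Its zero set in $T\times\overline\OO$ is
compact, and the slice $e=0$ lies in the open set $\OO\cap U$. After shrinking
$T$, the whole zero set thus lies in $T\times(\OO\cap U)$, and it is covered
by finitely many charts of $M$. Sard's theorem for $C^1$ maps in equal
dimensions gives $e\in T$ such that $P'[u]$ is injective, hence invertible, at
all zeros of $P-Je$ in $\OO$. By (p2) for $P-tJe$, we may replace $P$ by
$P-Je$.

\medskip
\noindent\underline{Step 2.} The zeros of $P$ in $\OO$ are now isolated, hence
finite in number. By (p1) it suffices to determine $d(P,\mathcal B,0)$ for a
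small ball $\mathcal B\subset\OO$ of $C^{4,\alpha}(\Ob)$ centered at a zero
$u_0$.

Put $A=P'[u_0]$ and $\delta=1/(3\|A^{-1}\|)$. The coefficients of $A$ belong
to $C^2(\Ob)$. Approximating them in that space, we obtain a linear elliptic
and oblique pair $\tilde A$ with smooth coefficients and
$\|\tilde A-A\|_{X\to Y}\leq\delta$. In particular $\tilde A$ is invertible.
Take $\mathcal B$ so small that
$\|P[u]-A(u-u_0)\|_Y\leq\delta\|u-u_0\|_X$ on $\overline{\mathcal B}$. Since
$u_0\in C^{5,\alpha}(\Ob)$ by Lemma \ref{Lem:Reg},
\[
P_t[u]=(1-t)P[u]+t\tilde A(u-u_0),\qquad 0\leq t\leq1,
\]
is a continuous family on $\mathcal B$. It satisfies
$\|P_t[u]\|_Y\geq2\delta\|u-u_0\|_X$ on $\overline{\mathcal B}$. Let
$\mathcal B'\supset\mathcal B$ be an open ball centered at $0$. We use in turn
(p2) for $P_t$, (p1), (p2) for $u\mapsto\tilde A(u-tu_0)$, and (p3) together
with Remark \ref{Rem:Lin}, and obtain
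\[
d(P,\mathcal B,0)=d(P_1,\mathcal B,0)=d(P_1,\mathcal B',0)
=d(\tilde A,\mathcal B',0)=(-1)^{\dim E^-(\tilde A)}.
\]
The right-hand side does not involve $d$, and uniqueness follows.\qed

\section{Proof of Theorem \ref{Thm:Chart}}\label{Sec:Thm2}

By Lemma \ref{Lem:Zeros}, $Z$ is compact and has a neighborhood in
$[0,1]\times X$ with no other solutions. The coefficients of $P_t'[u]$ are
uniformly bounded for $(t,u)\in Z$, so Lemma \ref{Lem:Shift} gives one $N_0$
for all these operators. Let $N(t)\geq N_0$. Then $P_t'[u]-N(t)J$ is
invertible on $Z$. By the inverse function theorem with a continuous parameter
(see \cite[Section 15]{D}), each point of $Z$ has an open neighborhood that
$H$ maps homeomorphically onto an open subset of $[0,1]\times Y$.

On $Z$ we have
\[
H(t,u)=(t,-N(t)Ju),
\]
so $H|_Z$ is injective. We claim that $H$ is injective on a neighborhood of
$Z$. If not, there are points $\zeta_j\neq\zeta_j'$ with
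$H(\zeta_j)=H(\zeta_j')$ whose distances to $Z$ tend to $0$. Along a
subsequence they converge to points $\zeta,\zeta'\in Z$. Then
$H(\zeta)=H(\zeta')$, so $\zeta=\zeta'$. This contradicts the injectivity of
$H$ near $\zeta$.

On a sufficiently small bounded open neighborhood $W$ of $Z$, the map $H$ is
therefore continuous, open and injective. This proves Theorem \ref{Thm:Chart}
and completes the proof of Theorem \ref{Thm:Main}.\qed

\appendix
\section{An example concerning multiplicities}

This appendix justifies Remark \ref{Rem:Mult} and is not used in the proofs.
On the annulus $\Omega=\{1<s<2\}\subset\RR^2$, with polar coordinates
$(s,\theta)$, define $P_t=(F_t,G)$ by
\[
F_t[u]=u_{ss}+u_{\theta\theta}+2u
+t\,(u\sin\theta\cos\theta-u_\theta\sin^2\theta),\qquad G[u]=\gamma\cdot Du.
\]
The associated operator $\LL_0$ is symmetric with respect to $ds\,d\theta$,
and its eigenvalues are $\pi^2j^2+k^2-2$ with integers $j,k\geq0$. The
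nonpositive ones are $-2$, which is simple, and $-1$, with eigenfunctions
$\sin\theta$ and $\cos\theta$. For every $t$,
\begin{equation}\label{Eq:Jordan}
(\LL_t+1)\sin\theta=0,\qquad(\LL_t+1)\cos\theta=-t\sin\theta.
\end{equation}

Fix a large $N$. The compact operators $K_t$ given by \eqref{Eq:K} are norm
continuous in $t$. By the stability of finite systems of eigenvalues
\cite[Chapter IV, Section 3]{K}, for small $t$ the spectrum of $K_t$ outside
the open unit disc consists of one simple eigenvalue near $N/(N-2)$,
necessarily real, and eigenvalues of total algebraic multiplicity two near
$N/(N-1)$. The latter are accounted for by \eqref{Eq:Jordan}.

Thus $P_t$ is invertible for $0\leq t\leq\varepsilon$, if $\varepsilon$ is
small, and (p2) forces its degree on a ball around $0$ to be constant. However,
the eigenfunctions of $\LL_t$ with negative eigenvalues span a space of
dimension $3$ when $t=0$, and of dimension $2$ when $0<t\leq\varepsilon$. So
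(p2) and (p3) cannot both hold if only eigenfunctions are counted. With
\eqref{Eq:Eminus}, the dimension is $3$ throughout.

\end{document}
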